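\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\vt{\vartheta}

\title{\bf Necessary and sufficient conditions for the existence of parameter sensitivities in stochastic reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unbiased sensitivity estimators for stochastic reaction networks rest on exact formulas for the derivative of an expectation. The formula of Gupta and Khammash was derived for networks whose population-increasing reactions have at most linear rates, and the Girsanov formula has been justified under exponential moment conditions. We give a necessary and sufficient condition, with no growth assumption on the propensities, for all path outputs dominated by a given weight to have a sensitivity. For bounded outputs and a positive rate constant, it is enough that the number of firings of the perturbed reaction has a finite moment of order $1/2$. This exponent is optimal: we exhibit a non-explosive bimolecular network in which the sensitivity of a probability becomes infinite at time $\log 4$. We then extend the Gupta--Khammash formula to all networks with locally bounded moments. Using two recent proofs of the chemical recurrence conjecture, we show that it holds for every weakly reversible mass-action network, and that the sensitivity converges to the derivative of the stationary expectation as time tends to infinity.
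\end{abstract}

\section{Introduction}

A stochastic reaction network with $d$ species and $K$ reactions is a Markov jump process on $\N_0^d$. In state $x$, reaction $k$ fires at rate $\lambda_k(x,\theta)$ and moves the state to $x+\zeta_k$. Here $\theta$ is a scalar parameter, and we denote the process by $X_\theta$. The sensitivity of an output $f$ at time $T$ is
\[
S_\theta(f,T)=\frac{\partial}{\partial\theta}\E\big(f(X_\theta(T))\big).
\]
Before this quantity can be estimated without bias, one has to know that it exists and that it equals the mean of the proposed estimator.

Gupta and Khammash \cite[Theorem 2.3]{GK} gave an exact formula for $S_\theta(f,T)$. They assume polynomial growth of $f$, of the propensities and of their first two $\theta$-derivatives. They also assume that
\begin{equation}\label{lin}
\sum_{k:\ \zeta_{k,1}+\dots+\zeta_{k,d}>0}\lambda_k(x,\theta)\le C(1+\|x\|),
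\end{equation}
where $\|\cdot\|$ is the $1$-norm. An integral form of the formula appears in \cite{GRK}, and its extension to second derivatives \cite{BGK} still assumes \eqref{lin}. This hypothesis excludes models as basic as Schl\"ogl's network $\emptyset\rightleftharpoons A$, $2A\rightleftharpoons3A$. The long-time limit is treated in \cite{DGK} for networks with a linear Foster--Lyapunov function.

The other standard unbiased method is the Girsanov, or likelihood ratio, method \cite{PA}. Wang and Rathinam \cite{WR} justify it when the number of firings of the perturbed reaction, or its integrated propensity, has an exponential moment. Each of these conditions gives a one-sided derivative, and they appeal to \cite{GK} for the existence of the sensitivity. Sufficient conditions in other settings can be found in \cite{GL,LE,RG}. The classical route through differentiability in quadratic mean \cite{LC} needs finite Fisher information, which for a rate constant means a finite expected number of firings.

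In this paper we replace these sufficient conditions by a characterization (Theorem \ref{main}). For bounded outputs it involves only the unperturbed process, and a moment of order $1/2$ suffices (Corollary \ref{bounded}). One might hope that non-explosion alone is enough. Example \ref{critical} shows that it is not, and that $1/2$ cannot be lowered. We also remove \eqref{lin} from the formula of \cite{GK} (Theorem \ref{moments}). Along the way we find that \eqref{lin}, when imposed at a single parameter value, does not guarantee that $S_\theta(f,T)$ exists (Example \ref{false}), and we identify exactly what is missing. Finally, we prove the formula for every weakly reversible network, at all times and in the steady state (Theorem \ref{wr}).

The proof of Theorem \ref{main} adapts the argument of Scheff\'e's lemma. Its tail condition is analogous to the criterion of Az\'ema, Gundy and Yor \cite{AGY} for uniform integrability of continuous martingales. Theorem \ref{moments} uses the classical Landau--Kolmogorov interpolation argument. Theorem \ref{wr} relies on the recent preprints \cite{CC,PDZL}, while the results of Section 2 do not.

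Section 2 contains the general results and two examples. Section 3 deals with weakly reversible networks. The proofs are in Section 4, and Section 5 concludes.

\section{The Main Result}

Fix $x_0\in\N_0^d$ and $T>0$. The parameter $\vt$ ranges over $\Theta=(\theta-\epsilon,\theta+\epsilon)$ or over $\Theta=[\theta,\theta+\epsilon)$. In the first case we call $\theta$ \emph{interior}. In the second, which covers a rate constant equal to zero, derivatives are one-sided. Our only standing assumptions are that $\lambda_k(x,\vt)=0$ when $x+\zeta_k\notin\N_0^d$, and that
\[
b_k(x)=\frac{\partial\lambda_k}{\partial\theta}(x,\theta)
\]
exists for all $k$ and $x$. Put $\lambda_0=\sum_k\lambda_k$ and $b_0=\sum_kb_k$. Let $X_\vt$ be the minimal process started at $x_0$. It may explode, and exploded paths contribute zero to the expectation of an output.

A \emph{path} $\omega$ consists of a number $n\ge0$, reactions $k_1,\dots,k_n$ and times $0<t_1<\dots<t_n<T$. Write $x_i=x_0+\zeta_{k_1}+\dots+\zeta_{k_i}$, and let $x(t)$ be the state at time $t$. The set $\Omega$ of paths in $\N_0^d$ carries the finite measure $d\omega$ built from counting measure and Lebesgue measure. The law of $X_\vt$ has density
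\[
p_\vt(\omega)=\prod_{i=1}^n\lambda_{k_i}(x_{i-1},\vt)\,\exp\Big(-\int_0^T\lambda_0(x(t),\vt)\,dt\Big).
\]
For a measurable output $F$ on $\Omega$ let $\E_\vt F=\int Fp_\vt\,d\omega$. We abbreviate $p=p_\theta$ and $\E=\E_\theta$, and we write $\dot p$ for the pointwise derivative of $p_\vt$ at $\theta$. On $\{p>0\}$ define $\beta_i=b_{k_i}(x_{i-1})/\lambda_{k_i}(x_{i-1},\theta)$ and
\[
G=\sum_{i=1}^n\beta_i-\int_0^Tb_0(x(t))\,dt,\qquad Q=\sum_{i=1}^n\beta_i^2,\qquad L_h=\log\frac{p_{\theta+h}}{p}-hG .
\]
Thus $G=\dot p/p$ is the Girsanov weight. The value $L_h=-\infty$ is allowed.

\begin{condition}\label{cond}
A measurable weight $W:\Omega\to[0,\infty)$ satisfies this condition if, as $h\to0$,
\begin{itemize}
\item[(A)] $\int W|\dot p|\,d\omega<\infty$;
\item[(B)] $\E\big(W\min\{1,|L_h|\}\big)=o(|h|)$;
\item[(C)] $\E_{\theta+h}W\le \E W+h\int W\dot p\,d\omega+o(|h|)$.
\end{itemize}
\end{condition}

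\begin{theorem}\label{main}
Let $W\ge0$ be measurable with $\E W<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] For every measurable $F$ with $|F|\le W$, the map $\vt\mapsto\E_\vt F$ is finite near $\theta$ and differentiable at $\theta$.
\item[(ii)] $\int W|\dot p|\,d\omega<\infty$ and $\int W|p_{\theta+h}-p-h\dot p|\,d\omega=o(|h|)$.
\item[(iii)] $W$ satisfies Condition \ref{cond}.
\end{itemize}
The derivative in (i) is then $\int F\dot p\,d\omega$. Moreover:
\begin{itemize}
\item[(a)] If the propensities are affine in $\vt$, then (B) is equivalent to
\begin{equation}\label{tail}
\E\big(W\mathbf 1_{\{Q>u\}}\big)=o(u^{-1/2})\qquad\text{as }u\to\infty.
\end{equation}
\item[(b)] If $\theta$ is interior, the derivative is $\E(FG)$, and (C) can be replaced by differentiability of the single function $\vt\mapsto\E_\vt W$ at $\theta$. If also $W=1$ and $X_\theta$ is non-explosive, (C) can be omitted.
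\end{itemize}
\end{theorem}

We next recall the formula of \cite{GK}. Let $\Psi_\vt(x,f,t)$ be the expectation of $f(X_\vt(t))$ when the process starts at $x$. Let $\Delta_k$ be the increment in the state variable along $\zeta_k$, and put
\[
R_\theta(x,f,t,k)=\int_0^t\big(\Delta_k\Psi_\theta(x,f,s)-\Delta_kf(x)\big)e^{-\lambda_0(x,\theta)(t-s)}\,ds .
\]
Let $0=\sigma_0<\sigma_1<\cdots$ be the jump times of $X_\theta$. Set $s_i=0$ if $\sigma_i\ge T$. Otherwise, with $x=X_\theta(\sigma_i)$, set
\[
s_i=\sum_{k=1}^Kb_k(x)\Big((\sigma_{i+1}\wedge T-\sigma_i)\,\Delta_kf(x)+R_\theta(x,f,T-\sigma_i,k)\Big).
\]
Terms with $b_k(x)=0$ are omitted. The formulas of \cite{GK} and \cite{GRK} are the two equalities in
\begin{equation}\label{formula}
S_\theta(f,T)=\E\sum_{i\ge0}s_i=\sum_{k=1}^K\E\int_0^Tb_k(X_\theta(t))\,\Delta_k\Psi_\theta(X_\theta(t),f,T-t)\,dt .
\end{equation}

Say that $\theta$ is a \emph{rate constant} if $\lambda_1(x,\vt)=\vt a(x)$ and the other propensities do not depend on $\vt$. In that case let $N$ be the number of firings of reaction $1$ in $[0,T]$, and let $\Lambda=\int_0^Ta(X_\theta(t))\,dt$.

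\begin{corollary}\label{bounded}
Let $\theta$ be a rate constant, and let $X_\theta$ be non-explosive from every initial state. Every bounded measurable output $F$ has a sensitivity at $\theta$ if and only if
\begin{align*}
&\E|N-\theta\Lambda|<\infty\ \text{ and }\ \P(N>u)=o(u^{-1/2}),&&\text{when }\theta>0,\\
&\E\Lambda<\infty,&&\text{when }\theta=0 .
\end{align*}
In that case $S_\theta(f,T)=\sum_{i\ge0}\E s_i$ for every bounded $f$. For $\theta>0$ the criterion holds whenever $\E\sqrt N<\infty$.
\end{corollary}

For outputs of polynomial growth we keep the regularity assumptions of \cite{GK}, but not \eqref{lin}.

\begin{condition}\label{reg}
Each $\lambda_k(x,\cdot)$ is twice continuously differentiable on $\Theta$. The functions $\lambda_k$, $|\partial_\vt\lambda_k|$ and $|\partial^2_\vt\lambda_k|$ are bounded by a polynomial in $\|x\|$, uniformly in $\vt\in\Theta$.
\end{condition}

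\begin{theorem}\label{moments}
Assume Condition \ref{reg}.
\begin{itemize}
\item[(1)] Suppose that $\theta$ is interior, that $X_\theta$ is non-explosive, and that $\sup_{t\le T}\E\|X_\theta(t)\|^m<\infty$ for all $m$. Then \eqref{formula} holds for every bounded $f$. If $w\ge0$ has polynomial growth, then \eqref{formula} holds for all $|f|\le w$ if and only if $\vt\mapsto\Psi_\vt(x_0,w,T)$ is differentiable at $\theta$.
\item[(2)] Suppose that every $X_\vt$ is non-explosive and that
\begin{equation}\label{unif}
\sup_{\vt\in\Theta}\ \sup_{t\le T}\E\big(\|X_\vt(t)\|^m\big)<\infty\quad\text{for all }m .
\end{equation}
Then \eqref{formula} holds for every $f$ of polynomial growth, whether or not $\theta$ is interior.
\end{itemize}
\end{theorem}

By \cite[Lemma 4.1]{GK} and its proof, \eqref{lin} at $\theta$ gives the moment bound in part (1), and \eqref{lin} uniformly on $\Theta$ gives \eqref{unif}. The differentiability required in part (1) is not automatic, as the next example shows.

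\begin{example}\label{false}
Two species $A$ and $B$ start with one molecule each. The reaction $A\to2A$ has propensity $x_A$, and a second reaction adds one molecule of $B$ with propensity $\vt^2x_A^2x_B$. All hypotheses of \cite[Theorem 2.3]{GK} hold at $\theta=0$ with $f(x)=x_B$, and no $X_\vt$ explodes. Given the path of $A$, the process $B$ is a time-changed Yule process. Hence for $\vt\ne0$ the mean of $B(T)$ is
\[
\E\exp\Big(\vt^2\int_0^TA(t)^2dt\Big)\ge\E\exp\Big(\frac{\vt^2T}{2}A(T/2)^2\Big)=\infty,
\]
because $A(T/2)$ is geometric. So $S_0(f,T)$ does not exist. \hfill$\square$
\end{example}

\begin{example}[A critical observation time]\label{critical}
Consider the mass-action network
\[
A\xrightarrow{1}2A,\qquad A+B\xrightarrow{1}A+2B,\qquad B\xrightarrow{\theta}B+C,\qquad B\xrightarrow{1}B+D,
\]
started from $(1,1,0,0)$. It is non-explosive for every $\theta$ and from every state. Given the path of $A$, the variable $B(s)$ is geometric with mean $M(s)=\exp\int_0^sA(t)\,dt$. Given the path of $B$, the variables $N=C(T)$ and $D(T)$ are independent and Poisson with means $\theta\Lambda$ and $\Lambda$, where $\Lambda=\int_0^TB(t)\,dt$.

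For $0<\alpha\le1$ let $u_\alpha(s)=\E M(s)^\alpha$. By the branching property, $u_\alpha$ is the minimal nonnegative solution of
\[
u(s)=e^{-(1-\alpha)s}+\int_0^se^{-(1-\alpha)r}u(s-r)^2\,dr .
\]
So it solves $u'=u^2-(1-\alpha)u$, $u(0)=1$, up to the blow-up time of this equation. This gives $u_1(s)=1/(1-s)$ for $s<1$, and for $\alpha<1$,
\[
u_\alpha(s)=\frac{1-\alpha}{1-\alpha e^{(1-\alpha)s}},\qquad s<T_\alpha:=\frac{\log(1/\alpha)}{1-\alpha}.
\]
The time $T_\alpha$ is strictly decreasing in $\alpha$, and $T_{1/2}=\log4$. Since $\Lambda\le TB(T)$, Jensen's inequality gives $\E N^\alpha\le(\theta T)^\alpha u_\alpha(T)$.

\emph{Let $T<\log4$.} Then $\E\sqrt N<\infty$, so every bounded output has a sensitivity at every $\theta>0$. This includes the range $1\le T<\log 4$, where $\E N=\theta\int_0^Tu_1=\infty$.

\emph{Let $T\ge\log4$ and $\theta=1$.} A geometric variable with mean $M$ has second moment at most $2M^2$. By H\"older's inequality, its square root therefore has mean at least $\sqrt{M/2}$. For small $\delta>0$ we have $\Lambda\ge\delta B(\log4-\delta)$, so
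\[
\E\sqrt\Lambda\ge\sqrt{\delta/2}\;u_{1/2}(\log4-\delta)\ge(2\delta)^{-1/2}.
\]
Hence $\E\sqrt\Lambda=\infty$. Take $f=\mathbf 1_{\{x_C>x_D\}}$. The probability $\P(C(T)>D(T)\mid\Lambda)$ is increasing in the parameter. Its derivative at $1$ is
\[
\Lambda\,\P(C(T)=D(T)\mid\Lambda)\ge\frac{9}{16}\,\frac{\Lambda}{4\sqrt\Lambda+1}.
\]
Here we used that a Poisson law with mean $\Lambda$ gives mass at least $3/4$ to the integers within $2\sqrt\Lambda$ of $\Lambda$, together with the Cauchy--Schwarz inequality. By Fatou's lemma, $S_1(f,T)=+\infty$.

At $T=\log4$ we have $\E N^\alpha<\infty$ for all $\alpha<1/2$. So the exponent in Corollary \ref{bounded} is optimal, even for bounded functions of the final state. \hfill$\square$
\end{example}

\section{Sensitivities of weakly reversible networks}

Now let the reactions be $y_k\to y_k'$, with distinct complexes $y_k,y_k'\in\N_0^d$ and $\zeta_k=y_k'-y_k$. Let the propensities be of mass-action form $\kappa_k\prod_i(x_i)_{y_{k,i}}$, where $\kappa_k>0$ and $(u)_m=u(u-1)\cdots(u-m+1)$. The network is \emph{weakly reversible} if every reaction lies on a directed cycle of the graph of complexes. There is no restriction on the orders of the reactions. Let $\theta=\kappa_1$ and $\lambda_1(x,\theta)=\theta a(x)$. Let $\Gamma$ be the communicating class of $x_0$, and $\pi_\theta$ the stationary distribution on $\Gamma$.

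\begin{theorem}\label{wr}
Consider a weakly reversible mass-action network with arbitrary positive rate constants, and let $f$ have polynomial growth.
\begin{itemize}
\item[(1)] For every $x_0$ and $T$, the sensitivity exists and \eqref{formula} holds.
\item[(2)] $S_\theta(f,T)$ is bounded in $T$, and
\[
\lim_{T\to\infty}S_\theta(f,T)=\frac{\partial}{\partial\theta}\sum_{x\in\Gamma}f(x)\pi_\theta(x)=\sum_{x\in\Gamma}\pi_\theta(x)a(x)\int_0^\infty\Delta_1\Psi_\theta(x,f,s)\,ds,
\]
where the last expression converges absolutely.
\end{itemize}
\end{theorem}

The last expression is the one obtained in \cite{DGK} under a linear Lyapunov condition. We use the following three facts about weakly reversible networks.
\begin{itemize}
\item[(F1)] \cite[Theorem 3.1]{CC} The process is non-explosive, and every communicating class is closed and positive recurrent. This remains true if each $\kappa_k$ is a function of the state with values in a compact subset of $(0,\infty)$.
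\item[(F2)] \cite[Section 3]{CC} Given a class $\Gamma$ and a compact interval $I\subset(0,\infty)$, there are a finite set $B\subset\Gamma$ and a constant $C$ with the following property. For all rate constants in $I$ there is a function $V$ on $\Gamma$ with $0<V(x)\le Ce^{\|x\|}$ and with $\sum_k\lambda_k\Delta_kV\le-1$ outside $B$.
\item[(F3)] \cite[Theorem 1.2(iii)]{PDZL} For fixed rate constants, a class with stationary distribution $\pi$, and $\delta>0$, we have $\pi(x)\prod_ix_i!\le C_\delta\exp(\delta m\log(2+m))$, where $m=\max_ix_i$. In particular $\pi$ has exponential moments of all orders.
\end{itemize}
Fact (F2) describes the Lyapunov function with which (F1) is proved. In the notation of \cite{CC}, it is a finite sum of terms $e^{H_w-b_w(H_w)}(1+D_w)$. Here $H_w(x)\le\|x\|+\mathrm{const}$, the correction $D_w$ is bounded, and $b_w$ is a nonnegative penalty. The estimates there depend on the rate constants only through $I$. Part (1) of Theorem \ref{wr} uses only (F1).

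Suppose that an arbitrary mass-action reaction is added to a weakly reversible network, with rate constant $\theta=0$. Corollary \ref{bounded} and Lemma \ref{wrmom} below show that every bounded output has a sensitivity with respect to it. This is so even if the new reaction makes the network explosive.

\section{Proof of the main result}

We begin with an inequality and an identity.

\begin{lemma}\label{scalar}
Let $z\ge0$, $g\in\mathbb R$ and $\ell=\log z-g$. Then
\begin{align}
(z-1-g)^-&\le\min\{1,|\ell|\}+|g|\mathbf 1_{\{|\ell|>1\}},\label{low}\\
\min\{1,|\ell|\}&\le16\big(|z-1-g|+\min\{1,g^2\}\big).\label{up}
\end{align}
\end{lemma}

\begin{proof}
Since $z\ge1+\log z$ and $z\ge0$, the left side of \eqref{low} is at most $\min\{|\ell|,1+|g|\}$. This gives \eqref{low}. Put $r=|z-1-g|$. Inequality \eqref{up} is trivial if $r\ge1/4$ or $|g|\ge1/4$. Otherwise $|z-1|\le1/2$, and $|\ell|\le r+(z-1)^2\le2r+2g^2$.
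\end{proof}

For a family $c=(c_k)$ of functions of the state, let $p_i^c$ be obtained from $p$ by replacing the factor $\lambda_{k_i}(x_{i-1},\theta)$ with $c_{k_i}(x_{i-1})$. Set $p_i^c=0$ if $n<i$. With $t_0=0$ and $t_i=T$ for $i>n$, the product rule gives
\[
\dot p=\sum_{i\ge0}q_i,\qquad q_i=p^b_{i+1}-p\int_{t_i}^{t_{i+1}}b_0(x(t))\,dt .
\]
Cut a path at the replaced jumps. Each remaining piece has total mass at most one. So if $0\le c_k\le\bar c$ and $\gamma=K\bar cT$, then
\begin{equation}\label{mass}
\sum_i\int p_i^c\,d\omega\le\gamma .
\end{equation}
The corresponding sum over ordered pairs of replaced factors is at most $\gamma^2$. These bounds hold at every parameter value.

\begin{lemma}\label{insert}
Let $X_\theta$ be non-explosive. If $f$ is bounded, then
\begin{equation}\label{piece}
\int f(x(T))q_i\,d\omega=\sum_k\E\int_{\sigma_i\wedge T}^{\sigma_{i+1}\wedge T}b_k(X_\theta(t))\Delta_k\Psi_\theta(X_\theta(t),f,T-t)\,dt=\E s_i .
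\end{equation}
Suppose instead that $|f|\le w$, that $\sum_k\E\int_0^T|b_k\Delta_kf|(X_\theta(t))\,dt<\infty$, and that
\begin{equation}\label{abs}
\int w(x(T))\Big(\sum_ip_i^{|b|}+p\int_0^T\sum_k|b_k(x(t))|\,dt\Big)d\omega<\infty .
\end{equation}
Then both expectations in \eqref{formula} converge absolutely and equal $\int f(x(T))\dot p\,d\omega$.
\end{lemma}

\begin{proof}
For $g\ge0$ and $c_k\ge0$, cutting the path at $t_{i+1}$ gives
\begin{equation}\label{cut}
\int g(x(T))p^c_{i+1}\,d\omega=\sum_k\E\int_{\sigma_i\wedge T}^{\sigma_{i+1}\wedge T}c_k(X_\theta(t))\Psi_\theta(X_\theta(t)+\zeta_k,g,T-t)\,dt .
\end{equation}
The Markov property gives the same expression, without the shift $\zeta_k$, for the second term of $q_i$. By linearity we get the first equality in \eqref{piece}.

For the second, condition on $X_\theta(\sigma_i)=x$ and $T-\sigma_i=t>0$. The $k$-th integral has conditional mean
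\[
b_k(x)\int_0^te^{-\lambda_0(x,\theta)u}\Delta_k\Psi_\theta(x,f,t-u)\,du .
\]
This equals $b_k(x)\big(R_\theta(x,f,t,k)+\Delta_kf(x)\int_0^te^{-\lambda_0(x,\theta)u}du\big)$. The last integral is the conditional mean of $\sigma_{i+1}\wedge T-\sigma_i$, which proves \eqref{piece}.

Under \eqref{abs}, the same computations with absolute values give
\[
\sum_i\E|s_i|\le\sum_k\E\int_0^T|b_k|\big(|\Delta_k\Psi_\theta|+2|\Delta_kf|\big)\,dt<\infty .
\]
So \eqref{piece} still holds, and it may be summed over $i$.
\end{proof}

Below we write $D_h=(p_{\theta+h}-p)/h$ and $e_h=p_{\theta+h}-p-h\dot p$. Note that $D_h\to\dot p$ pointwise, and $L_h\to0$ pointwise on $\{p>0\}$.

\begin{proof}[Proof of Theorem \ref{main}]
Statement (ii) clearly implies (i), with the stated derivative. Assume (i) and let $h_j\to0$. Testing against $F=W\phi$ with $|\phi|\le1$ shows that $(WD_{h_j})$ is weakly Cauchy in $L^1(d\omega)$. The space $L^1$ is weakly sequentially complete, and a weakly convergent sequence that converges pointwise converges in norm \cite[Section IV.8]{DS}. Hence (ii) holds.

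Assume (ii). Parts (A) and (C) are immediate. By (A) and dominated convergence,
\begin{equation}\label{gsq}
|h|^{-1}\E\big(W\min\{1,h^2G^2\}\big)\le\E\big(W|G|\min\{1,|hG|\}\big)\to0 .
\end{equation}
Now \eqref{up}, with $z=p_{\theta+h}/p$ and $g=hG$, gives (B).

Assume (A) and (B). By \eqref{low},
\[
\int_{\{p>0\}}We_h^-\,d\omega\le\E\big(W\min\{1,|L_h|\}\big)+|h|\,\E\big(W|G|\mathbf 1_{\{|L_h|>1\}}\big)=o(|h|).
\]
On $\{p=0\}$ we have $e_h^-/|h|\le|\dot p|$, and the left side tends to zero pointwise. Therefore
\begin{equation}\label{neg}
\int We_h^-\,d\omega=o(|h|).
\end{equation}
Part (C) says that $\int We_h\,d\omega\le o(|h|)$. Since $|e_h|=e_h+2e_h^-$, (iii) implies (ii).

\emph{Proof of (a).} For affine propensities, $-L_h=\sum_i\varphi(h\beta_i)$, where $\varphi(u)=u-\log(1+u)\ge0$ and $h\beta_i\ge-1$. On $[-1,\infty)$ the functions $\min\{1,\varphi(u)\}$ and $\min\{1,u^2\}$ are comparable up to absolute constants. Hence so are $\min\{1,|L_h|\}$ and $\min\{1,h^2Q\}$. The claim now follows from
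\[
\E\big(W\mathbf 1_{\{Q>h^{-2}\}}\big)\le\E\big(W\min\{1,h^2Q\}\big)=h^2\int_0^{h^{-2}}\E\big(W\mathbf 1_{\{Q>u\}}\big)\,du .
\]

\emph{Proof of (b).} If $\theta$ is interior and $p(\omega)=0$, then $\theta$ minimizes $p_\vt(\omega)$, so $\dot p(\omega)=0$. Thus $\int F\dot p\,d\omega=\E(FG)$. Under (A) and (B), \eqref{neg} gives
\[
\E_{\theta+h}W\ge\E W+h\int W\dot p\,d\omega-o(|h|)
\]
for $h$ of both signs. If $\E_\vt W$ is differentiable at $\theta$, this forces its derivative to be $\int W\dot p\,d\omega$, and (C) follows. If $W=1$ and $X_\theta$ is non-explosive, then $\E_{\theta+h}1\le1=\E1$. This forces $\int\dot p\,d\omega=0$, and (C) follows again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}]
Let $\theta>0$. Then $G=(N-\theta\Lambda)/\theta$ and $Q=N/\theta^2$, so the criterion is Theorem \ref{main} with $W=1$. The local martingale $N-\theta\Lambda$ has quadratic variation $N$. The Burkholder--Davis--Gundy inequality with exponent one therefore gives $\E|N-\theta\Lambda|\le C\,\E\sqrt N$. So $\E\sqrt N<\infty$ implies the criterion.

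Assume the criterion, and let $G^{(i)}$ be the Girsanov weight of the path stopped at $\sigma_i\wedge T$. Let $F$ be a bounded function of this stopped path. Only finitely many states are involved, so the mean of $F$ under the law of the stopped process has derivative $\E(FG^{(i)})$ at $\theta$. This mean differs from $\E_{\theta+h}F$ by at most $(1-\E_{\theta+h}1)\sup|F|=o(|h|)$. Hence $\E(FG)=\E(FG^{(i)})$. So $G^{(i)}$ is the conditional expectation of $G$ given the stopped path, and $G^{(i)}\to G$ in $L^1$. By \eqref{piece}, $\E(f(X_\theta(T))G^{(i)})=\sum_{l<i}\E s_l$. Letting $i\to\infty$ gives the series.

Let $\theta=0$. On $\{p>0\}$ we have $G=-\Lambda$ and $Q=0$. On $\{p=0\}$ we have $\dot p=\sum_ip_i^b\ge0$, and this has integral $\E\Lambda$ by \eqref{cut}. So (B) always holds, and (A) is equivalent to $\E\Lambda<\infty$. In that case $\int\dot p\,d\omega=0$, which gives (C). Lemma \ref{insert} gives the series.
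\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
For $j\ge1$ let $\Omega_j$ be the set of paths with $2^{j-1}\le1+\max_t\|x(t)\|<2^j$, and let $\|\cdot\|_j$ be the norm of $L^1(\Omega_j,d\omega)$. Call a sequence \emph{rapid} if it is $O(2^{-jm})$ for every $m$. Call it \emph{moderate} if it is $O(2^{jm})$ for some $m$. Fix $w\ge0$ of polynomial growth and put $W=w(x(T))$. The supremum of $W$ on $\Omega_j$ is moderate.

Let $c_j$ be a moderate bound for the propensities and their first two derivatives on $\{\|x\|\le2^j\}\times\Theta$, and put $\gamma_j=Kc_jT$. Differentiate $p_\vt$ twice, and use \eqref{mass} and its version for pairs. This gives $\|\partial_\vt^2p_\vt\|_j\le M_j:=4\gamma_j^2+2\gamma_j$. Hence
\begin{equation}\label{taylor}
\|e_h\|_j\le h^2M_j/2 .
\end{equation}
Let $z=\max_k\|\zeta_k\|$. For $\rho>\|x_0\|$, the process can reach norm $\rho$ only by a jump from a state of norm at least $\rho-z$. Therefore
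\[
\P\Big(\max_{t\le T}\|X_\vt(t)\|\ge\rho\Big)\le\E\int_0^T\lambda_0(X_\vt(t),\vt)\mathbf 1_{\{\|X_\vt(t)\|\ge\rho-z\}}\,dt .
\]
So $m_j=\|p\|_j$ is rapid in both parts of the theorem, and $\bar m_j=\sup_\vt\|p_\vt\|_j$ is rapid in part (2). The bounds \eqref{mass} with $c_k=\lambda_k$ show that $\|n^2p\|_j\le\gamma_j^2+\gamma_j$. By the Cauchy--Schwarz inequality, $\|np\|_j$ is rapid.

Let $0<\delta<\epsilon$ and $\|x\|\le2^j$. Since $\lambda_k(x,\theta+\delta)\ge0$, Taylor's formula gives $b_k^-(x)\le\lambda_k(x,\theta)/\delta+c_j\delta/2$. Therefore
\[
\Big\|\sum_ip_i^{b^-}\Big\|_j\le\frac{\|np\|_j}{\delta}+\frac{\delta\gamma_j}{2}.
\]
Taking $\delta=\epsilon2^{-jl-1}$ with $l$ arbitrarily large shows that the left side is rapid. The norms of $p\int_0^T\sum_k|b_k|\,dt$ are at most $\gamma_jm_j$, so they are rapid too.

\emph{Part (1).} Since $\theta$ is interior, the same argument with $\theta-\delta$ applies to $b^+$. So \eqref{abs} holds, and hence (A). By \eqref{up} and \eqref{taylor},
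\[
\E\big(\mathbf 1_{\Omega_j}\min\{1,|L_h|\}\big)\le\min\{m_j,8h^2M_j\}+16\,\E\big(\mathbf 1_{\Omega_j}\min\{1,h^2G^2\}\big).
\]
The first term on the right is at most $|h|^{3/2}m_j^{1/4}(8M_j)^{3/4}$, which is $|h|^{3/2}$ times a rapid sequence. Together with \eqref{gsq}, this gives (B). The claims now follow from Theorem \ref{main}(b) and Lemma \ref{insert}. The other integrability hypothesis of that lemma holds by the moment bound.

\emph{Part (2).} We have $\|D_h\|_j\le2\bar m_j/|h|$, and $\|D_h-\dot p\|_j\le|h|M_j/2$ by \eqref{taylor}. Taking $h=\delta$ gives $\|\dot p\|_j\le2\bar m_j/\delta+\delta M_j/2$. Treating the cases $|h|\ge\delta$ and $|h|<\delta$ separately, we obtain
\[
\sup_h\|D_h\|_j\le\frac{2\bar m_j}{\delta}+\delta M_j .
\]
With $\delta$ chosen as before, both $\|\dot p\|_j$ and $\sup_h\|D_h\|_j$ are rapid. Dominated convergence for the sum over $j$ now gives statement (ii) of Theorem \ref{main}. Finally,
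\[
\sum_ip_i^{|b|}=\dot p+p\int_0^Tb_0\,dt+2\sum_ip_i^{b^-},
\]
and each term on the right has rapid norms. So \eqref{abs} holds, and Lemma \ref{insert} applies.
\end{proof}

It remains to treat weakly reversible networks. We may assume that $\Gamma$ has more than one state. Fix $o\in\Gamma$, let $\tau$ be the hitting time of $o$, and put $g_m(x)=(1+\|x\|)^m$ for integers $m\ge0$. A subscript $x$ on $\E$ now indicates the initial state.

The idea is to turn moments into waiting times. Call the species $S_1,\dots,S_d$. For $m\ge1$ define the \emph{paused network} by adding species $E,E_1,\dots,E_d$ and taking the reactions
\[
y_k+E\xrightarrow{\kappa_k}y_k'+E,\qquad E+mS_i\underset{1}{\overset{1}{\rightleftharpoons}}E_i\quad(1\le i\le d).
\]
This network is weakly reversible. Start it with one molecule of $E$ and none of the $E_i$. It then follows the original process, except that in state $x$ it pauses at rate $r(x)=\sum_i(x_i)_m$. A pause has mean length one and ends in the state where it began. Note that $g_m\le C(1+r)$.

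\begin{lemma}\label{wrmom}
Let the rate constants range over a compact interval $I\subset(0,\infty)$. For every $m$ there is a constant $C$, independent of the rate constants, such that
\begin{itemize}
\item[(A)] $\sup_{t\ge0}\E_o\,g_m(X(t))\le C$;
\item[(B)] $\E_x\int_0^\tau g_m(X(t))\,dt\le Ce^{\|x\|}$ for all $x\in\Gamma$.
\end{itemize}
Part (A) uses only (F1).
\end{lemma}

\begin{proof}
(A) Let $\mu_\kappa$ be the invariant measure on $\Gamma$ with $\mu_\kappa(o)=1$. The balance equations along a fixed path from $x$ to $o$ show that $\sup_\kappa\mu_\kappa(x)<\infty$ for each $x$.

We claim that $\sup_\kappa\mu_\kappa(\Gamma)<\infty$. If not, choose $\kappa^{(j)}$ with $\mu_{\kappa^{(j)}}(\Gamma)\ge4^j$, and set
\[
\mu=\sum_{j\ge1}2^{-j}\mu_{\kappa^{(j)}},\qquad \kappa_k(x)=\frac1{\mu(x)}\sum_{j\ge1}2^{-j}\mu_{\kappa^{(j)}}(x)\,\kappa_k^{(j)}\in I .
\]
Then $\mu$ is finite at each state and has infinite total mass. Summing the balance equations shows that $\mu$ is invariant for the process with the state-dependent coefficients $\kappa_k(x)$. By (F1) this process is positive recurrent, so all its invariant measures on $\Gamma$ are finite \cite[Section 3.5]{Nor}. This contradiction proves the claim.

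Apply the claim to the paused network. Its invariant measure has total mass $\sum_x\mu_\kappa(x)(1+r(x))$, so $\sup_\kappa\sum_x\mu_\kappa(x)g_m(x)<\infty$. Stationarity gives
\begin{equation}\label{dom}
\P_o(X(t)=x)\le\mu_\kappa(x),
\end{equation}
and (A) follows.

(B) First let $m=0$. By (F2) and Dynkin's formula, the mean time to reach $B$ from $x$ is at most $V(x)\le Ce^{\|x\|}$. From each state of $B$ fix a path to $o$. An attempt to follow it has bounded mean duration, succeeds with probability bounded away from zero, and ends in a fixed finite set. All of this is uniform in the rate constants. Repeating the attempts gives $\E_x\tau\le Ce^{\|x\|}$.

For $m\ge1$, apply this bound to the paused network. Its mean hitting time of $(o,E)$ from $(x,E)$ is $\E_x\int_0^\tau(1+r(X(t)))\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wr}]
Take $o=x_0$, and take $\Theta$ with compact closure in $(0,\infty)$. Lemma \ref{wrmom}(A) gives \eqref{unif}, so part (1) follows from Theorem \ref{moments}(2). We prove part (2) in three steps. Choose $m$ with $|f|\le Cg_m$. All constants are uniform in $\vt\in\Theta$.

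\emph{Step 1: convergence in time.} Two independent copies of the network form a weakly reversible network, and $\Gamma\times\Gamma$ is one of its classes. For $x\in\Gamma$ with $a(x)>0$, start this pair $Y$ at $(x,x+\zeta_1)$. Let $\tau'$ be its hitting time of $(o,o)$. After $\tau'$ the two copies have the same conditional law, so
\[
|\Delta_1\Psi_\vt(x,f,s)|\le C\,\E\big(g_m(Y(s))\mathbf 1_{\{\tau'>s\}}\big).
\]
Lemma \ref{wrmom}(B), applied to $Y$, gives
\begin{equation}\label{poisson}
\int_0^\infty|\Delta_1\Psi_\vt(x,f,s)|\,ds\le Ce^{2\|x\|}.
\end{equation}
Put $u_\vt(x)=\int_0^\infty\Delta_1\Psi_\vt(x,f,s)\,ds$, and
\[
J_\vt(T)=\sum_{x}a(x)\int_0^T\P(X_\theta(T-s)=x)\,\Delta_1\Psi_\vt(x,f,s)\,ds .
\]
The probability here is at most $\pi_\theta(x)/\pi_\theta(o)$ by \eqref{dom}, and it tends to $\pi_\theta(x)$ as $T\to\infty$. By \eqref{poisson} and (F3), $J_\vt(T)$ is bounded in $T$ and converges to the absolutely convergent sum $\sum_x\pi_\theta(x)a(x)u_\vt(x)$. By part (1), $S_\theta(f,T)=J_\theta(T)$. It remains to identify the limit with the stationary derivative.

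\emph{Step 2: a perturbation identity.} We first show that $\sup_t\Psi_\vt(x,g_m,t)\le Ce^{\|x\|}$. Before $\tau$, the value $g_m(X_\vt(t))$ is at most $g_m(x)$ plus the sum of the absolute jumps of $g_m(X_\vt)$ up to $\tau$. This sum has mean $\E_x\int_0^\tau\sum_k\lambda_k|\Delta_kg_m|\,dt\le Ce^{\|x\|}$ by Lemma \ref{wrmom}(B). After $\tau$ we use Lemma \ref{wrmom}(A).

Now let $v(t,x)=\Psi_{\theta+h}(x,f,T-t)$. By the backward equation,
\[
\partial_tv+\sum_k\lambda_k(\cdot,\theta)\Delta_kv=-h\,a\,\Delta_1v .
\]
Dynkin's formula applies to $v(t,X_\theta(t))$, because $|v|\le Ce^{\|x\|}$ and $\E\int_0^T\lambda_0(X_\theta(t),\theta)e^{\|X_\theta(t)\|}dt<\infty$ by \eqref{dom} and (F3). It gives
\[
\Psi_{\theta+h}(x_0,f,T)-\Psi_\theta(x_0,f,T)=hJ_{\theta+h}(T).
\]
Let $T\to\infty$, using \eqref{dom} to dominate the left side. We obtain
\begin{equation}\label{stat}
\frac1h\sum_xf(x)\big(\pi_{\theta+h}(x)-\pi_\theta(x)\big)=\sum_x\pi_\theta(x)a(x)u_{\theta+h}(x).
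\end{equation}

\emph{Step 3: continuity of $u_\vt(x)$.} Fix $x$, and let $t,\rho>0$. Split the time that $Y$ spends in $(t,\tau')$ according to whether $\|Y\|>\rho$. For the part with $\|Y\|\le\rho$, use the strong Markov property at the first such time after $t$. This gives
\begin{align*}
\int_t^\infty|\Delta_1\Psi_\vt(x,f,s)|\,ds
&\le\frac C\rho\,\E\int_0^{\tau'}g_{m+1}(Y(s))\,ds+C(1+\rho)^m\,\P(\tau'>t)\max_{\|y\|\le\rho}\E_y\tau'\\
&\le C_x\Big(\frac1\rho+\frac{(1+\rho)^me^\rho}{t}\Big),
\end{align*}
where the last line uses Lemma \ref{wrmom}(B) and Markov's inequality. Letting $t\to\infty$ and then $\rho\to\infty$ shows that the integral defining $u_\vt(x)$ converges uniformly in $\vt$. Its integrand is bounded by Step 2. It is continuous in $\vt$ by part (1), applied with the initial states $x$ and $x+\zeta_1$. Hence $u_{\theta+h}(x)\to u_\theta(x)$ as $h\to0$. By \eqref{poisson} and (F3) we may let $h\to0$ in \eqref{stat}, which completes the proof.
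\end{proof}

\section{Conclusions and Future Work}

We have characterized when all path outputs dominated by a given weight have parameter sensitivities, for arbitrary propensities that are differentiable in the parameter. For bounded outputs, a moment of order $1/2$ of the number of firings suffices at a positive rate constant, and no smaller order does. At a zero rate constant, the exact requirement is a first moment of the integrated propensity. The formula of Gupta and Khammash does not need the linear growth condition, and it holds for every weakly reversible mass-action network.

The necessity in Theorem \ref{main} concerns the whole class of outputs $|F|\le W$. A particular output, such as a constant, can have a sensitivity when Condition \ref{cond} fails, and we do not give a criterion for a single output. We have also not addressed the variance of the estimators. For weakly reversible networks, it would be useful to know whether \eqref{formula} admits an unbiased estimator whose variance stays bounded as $T\to\infty$.

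\end{document}
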